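\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remk}[thm]{Remark}

\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\nr}{\operatorname{nr}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Fbf}{\mathbf{F}}
\newcommand{\Qbf}{\mathbf{Q}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Hrm}{\mathrm{H}}

\title{A pigeonhole construction of homogeneous spaces with transcendental obstruction to the Hasse principle}
\author{Claude}
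\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ be a number field containing the $p$-th roots of unity. Linh proved that the Hasse principle fails for some homogeneous space of $\SL_n$ over $k$ whose stabilizers are $p$-groups of class $2$ and whose unramified algebraic Brauer classes are all constant. We give a short, self-contained proof of this theorem. It rests on a system of equations between Hilbert symbols which has explicit local solutions, and which has no global solution by the pigeonhole principle and the reciprocity law. The proof does not use nonabelian $\Hrm^2$, arithmetic duality theorems, Chebotarev's theorem, or any formula for the unramified Brauer group.
\end{abstract}

{\em 2020 Mathematics subject classifications (MSC).} 11R34, 14F22, 14G12.

\tableofcontents

\section{Introduction}

\subsection{Context}

Let $X$ be a smooth geometrically integral variety over a number field $k$, with points in every completion $k_v$. The Hasse principle predicts that $X$ has a $k$-point. Following Manin, one can sometimes refute this prediction by evaluating classes of the unramified Brauer group $\Br_{\nr}(X)$ at local points and applying the reciprocity law. This group has subgroups
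\[
    \Br_0(X) \subseteq \Br_{\nr,1}(X) \subseteq \Br_{\nr}(X).
\]
The first consists of the {\em constant} classes, which come from $\Br(k)$ and give no obstruction. The second consists of the {\em algebraic} classes, which vanish over $\bar k$. The remaining classes are called {\em transcendental}.

For homogeneous spaces of $\SL_n$ with connected or commutative stabilizers, Borovoi \cite{Bor96} showed that algebraic classes account for every failure of the Hasse principle. For finite stabilizers, the full group $\Br_{\nr}(X)$ does so in the supersolvable case, by Harpaz and Wittenberg \cite{HW20}, and in the solvable case, by a recent preprint of Demeio \cite{Dem26}. Demarche, Lucchini Arteche and Neftin \cite{DLAN17} found that transcendental classes are needed to explain some failures of weak approximation. The corresponding statement for the Hasse principle is the following theorem of Linh \cite[Theorem~1]{Lin26}. The purpose of this article is to give a simpler proof of it.

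\begin{thm} \label{thm:Main}
    Let $p$ be a prime and let $k$ be a number field with $\mu_p \subseteq k$. For some $n \ge 1$, there is a homogeneous space $X$ of $\SL_n$ over $k$ with the following properties.
    \begin{enumerate}
        \item Its geometric stabilizers are finite $p$-groups of nilpotency class $2$.
        \item $\Br_{\nr,1}(X) = \Br_0(X)$.
        \item $X(k_v) \neq \varnothing$ for every place $v$ of $k$.
        \item $X(k) = \varnothing$.
    \end{enumerate}
\end{thm}

\subsection{Organization of the manuscript}

In Section~\ref{sec:Construction}, we choose $a_1,\ldots,a_d,b \in k^\times$, with $d$ large, such that the Hilbert symbols $(a_i,b)$ are equal and nonzero at one place $w$, while at any other place at most one of them is nonzero. We then construct a homogeneous space $X$ which has a point over a field $K \supseteq k$ exactly when the system
\begin{equation} \label{eq:System}
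    (a_i,b) = \gamma + (x_i,\, x_j/x_i) \qquad (1 \le i < j \le d)
\end{equation}
has a solution with $x_1,\ldots,x_d \in K^\times$ and $\gamma \in \Br(K)[p]$. Over a completion $k_v$, a solution can be written down. Moreover, in any solution over $k_v$, two of the $x_i$ agree modulo $p$-th powers, even after one index is discarded. This forces $\gamma$ to be the value taken by the majority of the symbols $(a_i,b)$. A solution over $k$ would thus give a Brauer class which is nonzero at $w$ alone, and no such class exists.

In Section~\ref{sec:Obstruction}, we prove that $\Br_{\nr,1}(X) = \Br_0(X)$. The space $X$ becomes a quotient of $\SL_n$ by a constant group if we adjoin a $p$-th root of $b$, and also if we adjoin $p$-th roots of the $a_i$. This reduces the claim to the rationality of the quotient of $\SL_n$ by a group of order $p$.

The general strategy is Linh's. From \cite{Lin26} we take the idea of imposing relations between cup-products up to one undetermined Brauer class, of determining this class locally from a uniform bound on $k_v^\times/k_v^{\times p}$, and of concluding by reciprocity. The use of class $2$ stabilizers defined by a bilinear map goes back to Borovoi and Kunyavskii \cite{BK97}. Linh and Wang \cite[\S 4.2]{LW26} have since adapted the construction of \cite{Lin26} to perfect stabilizers, for which property~2 is automatic but property~1 is lost.

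The proof in \cite{Lin26} produces a cohomology class by Poitou--Tate duality, and turns it into a homogeneous space by means of nonabelian $\Hrm^2$ and a theorem of Demarche and Lucchini Arteche \cite{DLA19}. It finds local points by local duality and excludes rational points by estimating the ranks of matrices of local invariants. Property~2 is deduced from Chebotarev's theorem and \cite[Proposition~4.6]{Lin24}, which in turn depends on Demarche's formula \cite{Dem10}. The system \eqref{eq:System} lets us dispense with all of these steps. Since its coefficients are symbols, it describes a finite embedding problem, and $X$ is the Galois twist that P\'al and Schlank \cite[\S 9]{PS16} attach to such a problem (see also \cite[\S 2]{HW23}); we prove what we need about this twist. The method of testing unramified classes on small abelian subgroups, used in Section~\ref{sec:Obstruction}, is familiar from the work of Bogomolov \cite{Bog88}. Lemma~\ref{lemm:Quotient} below could also be read off from the formulas of Harari, Demarche and Lucchini Arteche (see \cite[\S 3]{HW23}), but we prove it directly.

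The price of the simplification is a larger stabilizer. For $k = \Qbf$ and $p = 2$, ours has order $2^{54}$, against $2^{23}$ in \cite{Lin26}.

\section{Construction of the counterexample} \label{sec:Construction}

Let $p$ and $k$ be as in Theorem~\ref{thm:Main}, and fix an isomorphism $\mu_p \cong \Fbf_p$. For a field $K \supseteq k$, write $\Gamma_K = \Gal(\bar K/K)$, where $\bar K \supseteq \bar k$. All maps defined on $\Gamma_K$ are understood to be continuous. Kummer theory gives an isomorphism $K^\times/K^{\times p} \cong \Hom(\Gamma_K,\Fbf_p)$, written $x \mapsto \chi_x$. The {\em Hilbert symbol} of $x,y \in K^\times$ is the class
\[
    (x,y) := \chi_x \cup \chi_y \in \Hrm^2(K,\Fbf_p) = \Br(K)[p]
\]
of the cocycle $(\sigma,\tau) \mapsto \chi_x(\sigma)\chi_y(\tau)$. It vanishes if $x$ or $y$ is a $p$-th power. We write $(x,y)_v$ when $K = k_v$. Apart from weak approximation in $k$, we use three classical arithmetic facts.
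\begin{enumerate}[(F1)]
    \item For every place $v$, the subgroup $k_v^{\times p} \subseteq k_v^\times$ is open of index at most $N := p^{[k:\Qbf]+2}$; see \cite[Chapter~II, \S 5]{Neu99}.
    \item Let $v \nmid p$ be a finite place, $a$ a uniformizer of $k_v$, and $b$ a unit whose residue is not a $p$-th power. Then $(a,b)_v \neq 0$; see \cite[Chapter~XIV, \S 3]{Ser79}.
    \item A class in $\Br(k)$ is nonzero at only finitely many places, and never at exactly one. Indeed, its local invariants are almost all zero and have sum zero; see \cite[\S\S 9--10]{Tat67}.
\end{enumerate}

\subsection{The numerical data}

Put $d := N+2$.

\begin{lemm} \label{lemm:Data}
    There exist a place $w$ of $k$ and elements $a_1,\ldots,a_d,b \in k^\times$ such that:
    \begin{enumerate}[(i)]
        \item the symbols $(a_i,b)_w$ are all equal and nonzero;
        \item for each place $v \neq w$, at most one of the symbols $(a_i,b)_v$ is nonzero;
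        \item the fields $K_a := k(\sqrt[p]{a_1},\ldots,\sqrt[p]{a_d})$ and $K_b := k(\sqrt[p]{b})$ have intersection $k$.
    \end{enumerate}
\end{lemm}
\begin{proof}
    Take a finite place $w \nmid p$. Its residue field contains $\mu_p$, so there is a $w$-adic unit $b \in k^\times$ whose residue is not a $p$-th power. Let $a_1 \in k^\times$ be a uniformizer at $w$. For $i = 2,\ldots,d$ in turn, use weak approximation to choose $a_i \in k^\times$ which lies in $a_1 k_w^{\times p}$, and which is a $p$-th power at each of the finitely many places $v \neq w$ where $(a_h,b)_v \neq 0$ for some $h < i$. Then (i) follows from (F2), and (ii) holds by construction.

    If (iii) failed, we would have $K_b \subseteq K_a$, since $[K_b:k] = p$. By Kummer theory, $b$ would be a product of powers of the $a_i$ modulo $k^{\times p}$, so $b \in a_1^e k_w^{\times p}$ for some integer $e$. Taking valuations gives $p \mid e$, hence $b \in k_w^{\times p}$, a contradiction.
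\end{proof}

For example, when $k = \Qbf$ and $p = 2$, conditions (i)--(iii) hold for $w = \infty$, $b = -1$ and $a_i = -q_i$, where $q_1,\ldots,q_{10}$ are distinct primes congruent to $3$ modulo $4$.

We next define a finite group whose multiplication imitates \eqref{eq:System}.
\begin{itemize}
    \item Let $I$ be the set of pairs $(i,j)$ with $1 \le i < j \le d$, and let $Z$ be the quotient of $\Fbf_p^I$ by the line of constant families.

    \item Let $Q := \Fbf_p^d \times \Fbf_p$ and $V := \Fbf_p^d \times Q$. We write elements of $V$ as $\xi = (u,s,t)$, with $u,s \in \Fbf_p^d$ and $t \in \Fbf_p$. Define a bilinear map $\phi \colon V \times V \to Z$ by
    \begin{equation} \label{eq:Phi}
        \phi\bigl((u,s,t),(u',s',t')\bigr) := \bigl(s_i t' - u_i(u'_j - u'_i)\bigr)_{(i,j) \in I}.
    \end{equation}

    \item Let $E$ be the set $Z \times V$ with the group law
    \[
        (z,\xi)(z',\xi') := (z + z' + \phi(\xi,\xi'),\ \xi + \xi').
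    \]
    It is a central extension of $V$ by $Z$. Let $F$ be the kernel of the projection $E \to Q$.
\end{itemize}

\begin{lemm} \label{lemm:Group}
    The $p$-group $F$ has nilpotency class $2$ and is generated by elements of order $p$.
\end{lemm}
\begin{proof}
    The group $F$ is a central extension of $\Fbf_p^d \times \{0\} \subseteq V$ by $Z$. For $0 \le m < d$, let $e_m = (0,\ldots,0,1,\ldots,1) \in \Fbf_p^d$ be the vector with $m$ initial zeros. These vectors form a basis. We have $\phi(e_m,e_m) = 0$, so $(0,e_m) \in F$ has order $p$. These elements generate $F$ together with $Z$, which has exponent $p$.

    Finally, $\phi(e_1,e_0) = 0$, whereas $\phi(e_0,e_1)$ is represented by a family with entry $-1$ at $(1,2)$ and entry $0$ at $(2,3)$, so it is nonzero in $Z$. Hence $F$ is not abelian.
\end{proof}

\subsection{Existence of local points}

Embed $E$ in $\SL_n(k)$ for some $n$, for instance by adding to the regular representation the inverse of its determinant. The group $Q = E/F$ acts on the affine $k$-variety $\SL_n/F$ by right translations. Let $X$ be the twist of this variety by the homomorphism
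\[
    \rho := (\chi_{a_1},\ldots,\chi_{a_d},\chi_b) \colon \Gamma_k \longrightarrow Q.
\]
Thus, for a field $K \supseteq k$, we have $X(\bar K) = \SL_n(\bar K)/F$, and $\sigma \in \Gamma_K$ acts on this set by
\begin{equation} \label{eq:Twist}
    gF \longmapsto \sigma(g)\,\rho_K(\sigma)^{-1}F,
\end{equation}
where $\rho_K$ is the composite $\Gamma_K \to \Gamma_k \to Q$. Left and right translations commute, so $X$ is a homogeneous space of $\SL_n$ over $k$. Its geometric stabilizers are the conjugates of $F$, and Lemma~\ref{lemm:Group} gives property~1 of Theorem~\ref{thm:Main}.

\begin{lemm} \label{lemm:Points}
    For a field $K \supseteq k$, the following are equivalent:
    \begin{enumerate}[(a)]
        \item $X(K) \neq \varnothing$;
        \item $\rho_K$ lifts to a homomorphism $r \colon \Gamma_K \to E$;
        \item the system \eqref{eq:System} has a solution with $x_1,\ldots,x_d \in K^\times$ and $\gamma \in \Br(K)[p]$.
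    \end{enumerate}
    If there is a lift $r$ whose image centralizes $F$, then $X_K \cong \SL_{n,K}/H$ for a subgroup $H \subseteq \SL_n(K)$ isomorphic to $F$.
\end{lemm}
\begin{proof}
    By \eqref{eq:Twist}, a point $gF$ is $K$-rational if and only if, for all $\sigma \in \Gamma_K$, the element $r(\sigma) := g^{-1}\sigma(g)$ lies in $E$ and lifts $\rho_K(\sigma)$. The cocycle $r$ is then a homomorphism, because $\Gamma_K$ fixes $E$ pointwise. Conversely, every homomorphism $\Gamma_K \to E$ has the form $\sigma \mapsto g^{-1}\sigma(g)$ with $g \in \SL_n(\bar K)$, since $\Hrm^1(K,\SL_n) = 1$ by Hilbert's Theorem~90 \cite[Chapter~X, \S 1]{Ser79}. So (a) and (b) are equivalent.

    If the image of $r$ centralizes $F$, then $\sigma(gfg^{-1}) = g\,r(\sigma) f r(\sigma)^{-1} g^{-1} = gfg^{-1}$ for all $f \in F$. The stabilizer $H = gFg^{-1}$ of the $K$-point $gF$ therefore lies in $\SL_n(K)$, which proves the last assertion.

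    The homomorphisms $\Gamma_K \to V$ lifting $\rho_K$ are the maps $\xi = (\chi_{x_1},\ldots,\chi_{x_d},\rho_K)$ with $x_i \in K^\times$. A map $\sigma \mapsto (z(\sigma),\xi(\sigma)) \in E$ is a homomorphism if and only if
    \[
        \phi(\xi(\sigma),\xi(\tau)) = z(\sigma\tau) - z(\sigma) - z(\tau) \qquad (\sigma,\tau \in \Gamma_K).
    \]
    So $\xi$ lifts to $E$ if and only if the cocycle on the left has trivial class in $\Hrm^2(K,Z) = \Hrm^2(K,\Fbf_p) \otimes Z$. This group is the quotient of $\Hrm^2(K,\Fbf_p)^I$ by the constant families. By \eqref{eq:Phi}, the class in question is that of the family
    \[
        \bigl((a_i,b) - (x_i,x_j/x_i)\bigr)_{(i,j) \in I}.
    \]
    It is trivial exactly when all the entries have a common value $\gamma$. So (b) and (c) are equivalent.
\end{proof}

\begin{lemm} \label{lemm:Local}
    For every place $v$ of $k$, the set $X(k_v)$ is nonempty.
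\end{lemm}
\begin{proof}
    We solve \eqref{eq:System} over $k_v$, using Lemma~\ref{lemm:Data}. If $v = w$, take $\gamma = (a_1,b)_w$ and $x_i = 1$ for all $i$. If $v \neq w$, choose $m$ such that $(a_i,b)_v = 0$ for all $i \neq m$. Take $\gamma = 0$ and
    \[
        (x_1,\ldots,x_d) = (1,\ldots,1,\ a_m,\ a_mb,\ldots,a_mb),
    \]
    with $a_m$ in position $m$. For $i < j$, the symbol $(x_i,x_j/x_i)_v$ equals $(a_m,b)_v$ if $i = m$. If $i \neq m$, it vanishes because one of its arguments is $1$.
\end{proof}

\subsection{Absence of rational points}

\begin{prop} \label{prop:Global}
    In any solution of \eqref{eq:System} over $k_v$, one has $\gamma \neq 0$ if $v = w$, and $\gamma = 0$ if $v \neq w$. Consequently, $X(k) = \varnothing$.
\end{prop}
\begin{proof}
    If $v \neq w$, choose $m$ such that $(a_i,b)_v = 0$ for all $i \neq m$. If $v = w$, choose any $m$. There are $N+1$ indices other than $m$. By (F1), two of them, say $i < j$, satisfy $x_j/x_i \in k_v^{\times p}$. The equation indexed by $(i,j)$ then reads $\gamma = (a_i,b)_v$, which proves the first assertion.

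    A solution over $k$ would therefore give a class $\gamma \in \Br(k)$ which is nonzero at exactly one place. This contradicts (F3), so $X(k) = \varnothing$ by Lemma~\ref{lemm:Points}.
\end{proof}

\section{Transcendental Brauer--Manin obstruction} \label{sec:Obstruction}

It remains to prove property~2. We recall some standard facts about a smooth geometrically integral variety $Y$ over a field $K$ of characteristic zero. Write $\Br_1(Y)$ for the kernel of $\Br(Y) \to \Br(Y_{\bar K})$.
\begin{enumerate}[(G1)]
    \item Unramified Brauer classes pull back to unramified classes under dominant morphisms, and $\Br_{\nr}(Y) = \Br_0(Y)$ if $Y$ is $K$-rational; see \cite[\S 6.2]{CTS21}.

    \item If $\bar K[Y]^\times = \bar K^\times$, the Hochschild--Serre spectral sequence gives a homomorphism
    \[
        \theta_Y \colon \Br_1(Y) \longrightarrow \Hrm^1(K,\Pic(Y_{\bar K}))
    \]
    with kernel $\Br_0(Y)$. It commutes with pullback along morphisms of such varieties and with finite extension of $K$; see \cite[\S\S 4.3 and 5.4]{CTS21}.

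    \item If $Y = \SL_{n,K}/H$ with $H \subseteq \SL_n(K)$ finite, then $\bar K[Y]^\times = \bar K^\times$ and $\Pic(Y_{\bar K}) = \Hom(H,\bar K^\times)$ as Galois modules. For $H' \subseteq H$, pullback to $\SL_{n,K}/H'$ is restriction of characters. This is descent along the Galois covering $\SL_{n,\bar K} \to Y_{\bar K}$, whose source has only constant units and trivial Picard group; see also \cite[\S 3]{HW23}.
\end{enumerate}

\begin{lemm} \label{lemm:Quotient}
    Let $K \supseteq k$ be a field, let $H \subseteq \SL_n(K)$ be a finite subgroup generated by elements of order $p$, and put $Y = \SL_{n,K}/H$. Then $\Gamma_K$ acts trivially on $\Pic(Y_{\bar K})$, and $\theta_Y$ vanishes on $\Br_{\nr,1}(Y)$.
\end{lemm}
\begin{proof}
    Every character of $H$ takes values in $\mu_p \subseteq K$, so the action is trivial by (G3). For $\alpha \in \Br_{\nr,1}(Y)$, the class $\theta_Y(\alpha)$ is therefore a homomorphism $c \colon \Gamma_K \to \Hom(H,\mu_p)$.

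    Let $h \in H$ have order $p$. We claim that $Y_h := \SL_{n,K}/\langle h \rangle$ is $K$-rational. As $\mu_p \subseteq K$, we may conjugate by an element of $\GL_n(K)$ and assume that $h$ lies in the diagonal torus $T$ of $\SL_{n,K}$. Let $U^-$ and $U^+$ be the groups of lower and upper unitriangular matrices. The big cell $U^-U^+T$ gives an open subset $U^- \times U^+ \times (T/\langle h \rangle)$ of $Y_h$. This is the product of an affine space and a split torus, which proves the claim.

    By (G1), the pullback of $\alpha$ to $Y_h$ is constant. By (G2) and (G3), every character $c(\sigma)$ is then trivial on $\langle h \rangle$. Such elements $h$ generate $H$, so $c = 0$.
\end{proof}

\begin{prop} \label{prop:Brauer}
    One has $\Br_{\nr,1}(X) = \Br_0(X)$.
\end{prop}
\begin{proof}
    Let $K$ be one of the fields $K_a$ and $K_b$ of Lemma~\ref{lemm:Data}. The values $(s,t)$ of $\rho_K$ all have $s = 0$ in the first case, and all have $t = 0$ in the second. In either case, \eqref{eq:Phi} shows that
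    \[
        \Gamma_K \longrightarrow E = Z \times \Fbf_p^d \times Q, \qquad \sigma \longmapsto (0,0,\rho_K(\sigma))
    \]
    is a homomorphism. Its image centralizes $F$, because $\phi$ vanishes on a pair of vectors $(u,0,0)$ and $(0,s,t)$ taken in either order. By Lemmas~\ref{lemm:Group} and~\ref{lemm:Points}, we may apply Lemma~\ref{lemm:Quotient} to $X_K$.

    The open subgroups $\Gamma_{K_a}$ and $\Gamma_{K_b}$ generate $\Gamma_k$, since $K_a \cap K_b = k$. Both act trivially on $\Pic(X_{\bar k})$, hence so does $\Gamma_k$. For $\alpha \in \Br_{\nr,1}(X)$, the class $\theta_X(\alpha)$ is thus a homomorphism $\Gamma_k \to \Pic(X_{\bar k})$. It vanishes on both subgroups by Lemma~\ref{lemm:Quotient}, so it is zero. By (G2), $\alpha$ is constant.
\end{proof}

Properties 1, 2, 3 and 4 are given by Lemma~\ref{lemm:Group}, Proposition~\ref{prop:Brauer}, Lemma~\ref{lemm:Local} and Proposition~\ref{prop:Global}, respectively. This completes the proof of Theorem~\ref{thm:Main}.

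\begin{remk}
    Although the theorem does not require it, one can exhibit the obstructing class, as is done in \cite[\S 3]{Lin26} for the original example. Let $P$ be the $Q$-torsor over $k$ defined by $\rho$. The map $(g,q) \mapsto gq^{-1}F$ makes $\SL_n \times P$ an $E$-torsor over $X$, whose fibre at a $K$-point is classified by the homomorphism $r$ in the proof of Lemma~\ref{lemm:Points}. The bilinear form $s_1t' - u_1(u'_2 - u'_1)$ on $V$ defines a class in $\Hrm^2(E,\Fbf_p)$ and hence, through this torsor, a class $\Acal \in \Br(X)$. Its value at a $K$-point is the pullback along $r$, namely $(a_1,b) - (x_1,x_2/x_1) = \gamma$.

    By Proposition~\ref{prop:Global}, the class $\Acal$ vanishes on $X(k_v)$ for $v \neq w$ and vanishes nowhere on $X(k_w)$. By Harari's theorem \cite[Th\'eor\`eme~2.1.1]{Har94}, a ramified class takes a nonzero value on $X(k_v)$ for infinitely many $v$. So $\Acal$ is unramified and obstructs the Hasse principle. It is transcendental by Proposition~\ref{prop:Brauer}.
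\end{remk}

\begin{thebibliography}{DLAN17}

\bibitem[Bog88]{Bog88} F.~A. Bogomolov. The Brauer group of quotient spaces by linear group actions. {\em Math. USSR-Izv.} 30 (1988), 455--485.

\bibitem[Bor96]{Bor96} M.~Borovoi. The Brauer--Manin obstructions for homogeneous spaces with connected or abelian stabilizer. {\em J. reine angew. Math.} 473 (1996), 181--194.

\bibitem[BK97]{BK97} M.~Borovoi and B.~Kunyavskii. On the Hasse principle for homogeneous spaces with finite stabilizers. {\em Ann. Fac. Sci. Toulouse Math.} (6) 6 (1997), 481--497. Erratum, ibid. 10 (2001), 779.

\bibitem[CTS21]{CTS21} J.-L. Colliot-Th\'el\`ene and A.~N. Skorobogatov. {\em The Brauer--Grothendieck group}. Springer, 2021.

\bibitem[Dem10]{Dem10} C.~Demarche. Groupe de Brauer non ramifi\'e d'espaces homog\`enes \`a stabilisateurs finis. {\em Math. Ann.} 346 (2010), 949--968.

\bibitem[DLA19]{DLA19} C.~Demarche and G.~Lucchini Arteche. Le principe de Hasse pour les espaces homog\`enes: r\'eduction au cas des stabilisateurs finis. {\em Compos. Math.} 155 (2019), 1568--1593.

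\bibitem[DLAN17]{DLAN17} C.~Demarche, G.~Lucchini Arteche and D.~Neftin. The Grunwald problem and approximation properties for homogeneous spaces. {\em Ann. Inst. Fourier} 67 (2017), 1009--1033.

\bibitem[Dem26]{Dem26} J.~L. Demeio. Solvable descent and the Grunwald problem for solvable groups. arXiv:2604.18099.

\bibitem[Har94]{Har94} D.~Harari. M\'ethode des fibrations et obstruction de Manin. {\em Duke Math. J.} 75 (1994), 221--260.

\bibitem[HW20]{HW20} Y.~Harpaz and O.~Wittenberg. Z\'ero-cycles sur les espaces homog\`enes et probl\`eme de Galois inverse. {\em J. Amer. Math. Soc.} 33 (2020), 775--805.

\bibitem[HW23]{HW23} Y.~Harpaz and O.~Wittenberg. The Massey vanishing conjecture for number fields. {\em Duke Math. J.} 172 (2023), 1--41.

\bibitem[Lin24]{Lin24} Nguy\~{\^{e}}n M\d{a}nh Linh. Sur les espaces homog\`enes de Borovoi--Kunyavskii. {\em Algebra Number Theory} 18 (2024).

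\bibitem[Lin26]{Lin26} Nguy\~{\^{e}}n M\d{a}nh Linh. Homogeneous spaces with transcendental Brauer--Manin obstruction to the Hasse principle. arXiv:2606.09214.

\bibitem[LW26]{LW26} Nguy\~{\^{e}}n M\d{a}nh Linh and T.~Wang. Zero-cycles and the algebraic Brauer--Manin obstruction on homogeneous spaces. arXiv:2611.39009.

\bibitem[Neu99]{Neu99} J.~Neukirch. {\em Algebraic number theory}. Springer, 1999.

\bibitem[PS16]{PS16} A.~P\'al and T.~M. Schlank. The Brauer--Manin obstruction to the local-global principle for the embedding problem. arXiv:1602.04998.

\bibitem[Ser79]{Ser79} J.-P. Serre. {\em Local fields}. Springer, 1979.

\bibitem[Tat67]{Tat67} J.~Tate. Global class field theory. In J.~W.~S. Cassels and A.~Fr\"ohlich (eds.), {\em Algebraic number theory}, 162--203. Academic Press, 1967.

\end{thebibliography}

\end{document}
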